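\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Identification Conditions and Optimal Rates for Causal Effects of a Continuous Treatment with Discrete Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a continuous treatment and a binary instrument, the doubly robust estimand of Dong and Lee (2023) is a convex average of causal effects under either monotonicity or treatment rank similarity. We replace these two sufficient conditions by one condition that is necessary and sufficient. It is strictly weaker than their union, and it cannot be relaxed by changing the estimand. The treatment may have atoms. For bounded outcomes and bounded marginal effects, we also determine the minimax rate of estimation without functional form assumptions. With at most $K$ crossings of the treatment distributions and first-stage strength at least $w$, the rate is $\min\{1,(K+1)/(wn^{1/2}),1/(wn^{1/4})\}$. One estimator and one finite-sample confidence interval attain it for all $K$ and $w$.

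\medskip
\noindent\textbf{JEL codes}: C14, C21, C26

\noindent\textbf{Keywords}: Continuous treatment, Doubly robust identification, Monotonicity, Rank similarity, Minimax rate, Sharp bounds
\end{abstract}

\section{Introduction}

Applied work often measures the effect of a continuous treatment $T$, such as hours of sleep or a price, on an outcome $Y$ with a binary instrumental variable (IV) $Z$. Write $\Delta[\,\cdot\,]:=\E[\,\cdot\,|Z=1]-\E[\,\cdot\,|Z=0]$. The usual estimand is
\begin{equation}
\tau^{Wald}:=\Delta[Y]/\Delta[T].
\end{equation}
It is a convex average of causal effects if the IV moves every unit in the same direction (Imbens and Angrist, 1994; Angrist, Graddy and Imbens, 2000). Dong and Lee (2023, Propositions 1 and 2), building on Dong, Lee and Gou (2023), propose a doubly robust (DR) estimand $\tau^{DR}$. It equals the Wald ratio under monotonicity and remains a convex average under treatment rank similarity.

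Simple instruments can violate both restrictions. Advice to sleep eight hours moves short sleepers up and long sleepers down, so monotonicity fails. People who gain more from the advice may follow it more closely, so rank similarity can fail too. This paper asks exactly which first stages permit a causal interpretation, and how accurately the resulting effect can be estimated.

Our main result answers the first question. The points where the two treatment distribution functions meet cut the treatment scale into blocks. We show that $\tau^{DR}$ is a convex average of effects for every outcome equation if and only if the IV is stochastically monotone within each block, given the outcome disturbance (Theorem~\ref{T:iff}). The direction may differ between blocks. This covers monotonicity, rank similarity and the sleep example. For every first stage that violates the condition, we construct data that can be generated both by nonnegative effects under that first stage and by nonpositive effects, some strictly negative, under a first stage that satisfies it (Theorem~\ref{T:max}). Hence no estimand, linear or not, recovers the sign of the effect on a larger class. These results allow atoms in the treatment, provided the distribution functions do not reverse their order at an atom. For the remaining case we give sharp bounds (Theorem~\ref{T:atoms}).

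On the second question, Dong and Lee (2023, Theorem 4) prove asymptotic normality under a linear quantile model and a smooth partially linear outcome regression. We instead bound the treatment, the outcome and the marginal effects, and obtain matching upper and lower bounds on the risk (Theorems~\ref{T:upper} and~\ref{T:lower}). The optimal rate is $n^{-1/2}$ if the number of crossings is bounded and $n^{-1/4}$ if it is unrestricted. The lower bound already holds under rank invariance, so it applies to the original DR model.

Two literatures are closely related. The first relaxes monotonicity. Small et al.\ (2017) impose it on average within latent types; see also de Chaisemartin (2017) and de Paula and Tamer (2026). Its direction depends on potential outcomes in Dahl, Huber and Mellace (2023), on covariates in S\l oczy\'nski (2026) and Carr (2026), and on covariates and a continuous IV in Chernozhukov et al.\ (2026). Our condition is the stochastic monotonicity of Small et al.\ with a direction that depends on the level of the endogenous treatment. Reversing the IV where it acts negatively is S\l oczy\'nski's idea, and our sign criterion follows the weak causality of Blandhol et al.\ (2022).

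The second literature uses changes in the treatment distribution. It includes Imbens and Newey (2009) and, recently, Cherodian and Tchuente (2026). Torgovitsky (2015) and D'Haultf\oe uille and F\'evrier (2015) use crossing points under rank restrictions on both equations. Koles\'ar and Plagborg-M\o ller (2024) show that IV estimands based on variance shifts can have negative weights. We are not aware of an earlier necessary and sufficient condition, or a minimax analysis, for the DR estimand.

Section~\ref{S:id} treats identification without covariates, and Section~\ref{S:cov} adds them. Section~\ref{S:est} studies estimation and inference. Section~\ref{S:ext} gives extensions and Section~\ref{S:con} concludes. Proofs are in the appendix.

\section{Identification in the Basic Setup}\label{S:id}

Let
\begin{equation}
Y=g(T,\eps),\qquad T=ZT_1+(1-Z)T_0,
\end{equation}
where $g$ is measurable and $\eps$ takes values in a standard Borel space. Put $Y_t:=g(t,\eps)$. A \emph{first stage} is a law of $(T_0,T_1,\eps)$, and a \emph{structure} is a first stage together with $g$. Let $F_z$ and $q_z$ be the distribution and quantile functions of $T_z$. Define the signed measures
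\[
\mu_\eps(B):=\Pr(T_0\in B|\eps)-\Pr(T_1\in B|\eps),\qquad \mu(B):=\E[\mu_\eps(B)],
\]
and let $D_\eps(t):=\mu_\eps((-\infty,t])$ and $D(t):=F_0(t)-F_1(t)$. Thus $D(t)$ is the net share of units that the IV pushes upward across the threshold $t$.

\begin{Assumption}[Independence]\label{A:ind}
$0<\Pr(Z=1)<1$. For $z=0,1$, $Z\perp(T_z,\eps)$, and $T_z$ and $Y_{T_z}$ are integrable.
\end{Assumption}

\begin{Assumption}[First stage]\label{A:fs}
$W:=\int|D(t)|\,dt>0$.
\end{Assumption}

\begin{Assumption}[No reversal at an atom]\label{A:atom}
$D(t-)D(t)\ge0$ for all $t$.
\end{Assumption}

The strength $W$ is the Wasserstein distance between $F_0$ and $F_1$. Assumption~\ref{A:atom} concerns only the observed distribution. It holds for every continuous treatment, and for any treatment if $F_0$ and $F_1$ are stochastically ordered. Define
\begin{equation}\label{E:tau}
s(t):=\sgn\{\sgn D(t-)+\sgn D(t)\},\qquad N:=\Delta[s(T)Y],\qquad \tau:=N/W,
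\end{equation}
with $\sgn0=0$. For a continuous treatment, $s=\sgn D$.

Call a pair $(T_0^*,T_1^*)$ with marginals $F_0,F_1$ \emph{one-way} if, for each $t$, at least one of $\Pr(T_0^*\le t<T_1^*)$ and $\Pr(T_1^*\le t<T_0^*)$ is zero. These probabilities differ by $D(t)$, so they are then its positive and negative parts. An example is $(q_0(U),q_1(U))$ with $U$ uniform on $(0,1)$.

\begin{lemma}\label{L:oneway}
For a one-way pair, almost surely,
\begin{align*}
T_0^*<T_1^*&\ \Longrightarrow\ D(T_0^*)>0\text{ and }D(T_1^*-)>0,\\
T_1^*<T_0^*&\ \Longrightarrow\ D(T_1^*)<0\text{ and }D(T_0^*-)<0.
\end{align*}
Under Assumption~\ref{A:atom}, therefore, $s(T_0^*)=s(T_1^*)=\sgn(T_1^*-T_0^*)$ almost surely on $\{T_0^*\ne T_1^*\}$.
\end{lemma}

So the direction in which a unit moves can be read from either of its two treatments. This links (\ref{E:tau}) to the estimand of Dong and Lee, which is
\[
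\tau^{DR}:=\frac{\int_0^1\sgn\{q_1(u)-q_0(u)\}\{m_1(q_1(u))-m_0(q_0(u))\}\,du}{\int_0^1|q_1(u)-q_0(u)|\,du},
\]
where $m_z(t):=\E[Y|Z=z,T=t]$.

\begin{lemma}\label{L:DR}
Under Assumptions~\ref{A:ind}--\ref{A:atom}, $W=\Delta[s(T)T]$. If $F_0$ and $F_1$ are continuous, as Dong and Lee assume, then $\tau=\tau^{DR}$.
\end{lemma}

The DR estimand is thus the Wald ratio of $s(T)Y$ to $s(T)T$. We first give a simple sufficient condition for its causal interpretation, and then the exact one.

\begin{Assumption}[Threshold monotonicity]\label{A:thr}
For each $t$, either $D_\eps(t)\ge0$ almost surely or $D_\eps(t)\le0$ almost surely. Equivalently, $\E|D_\eps(t)|=|D(t)|$.
\end{Assumption}

Monotonicity, $T_1\ge T_0$, clearly implies Assumption~\ref{A:thr}. Rank similarity says that $T_z=q_z(U_z)$ for uniform ranks $U_0,U_1$ that have a common distribution function $\Gamma_\eps$ given $\eps$. Then $D_\eps(t)=\Gamma_\eps(F_0(t))-\Gamma_\eps(F_1(t))$, so it too implies Assumption~\ref{A:thr}.

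The assumption also holds whenever $(T_0,T_1)$ is one-way. For example, let $T_1=T_0+B(t^\circ-T_0)$, where $t^\circ$ is a recommended level and the adherence $B\in[0,1]$ depends arbitrarily on $(T_0,\eps)$. Take $t^\circ=0$, $T_0$ uniform on $[-1,1]$, and $\eps=B$ independent of $T_0$ and uniform on $\{0,1/2\}$. Monotonicity fails and $\Delta[T]=0$. Rank similarity also fails, since given $B=1/2$ the rank of $T_0$ has full support and that of $T_1$ does not.

Let $V$ be an independent uniform variable, and let $T_z^*$ be the $V$ quantile of $T_z$ given $\eps$. This rearrangement cancels offsetting moves among units with the same response function. Define
\begin{equation}\label{E:theta}
\theta:=\frac{\E[\sgn(T_1^*-T_0^*)(Y_{T_1^*}-Y_{T_0^*})]}{\E|T_1^*-T_0^*|}.
\end{equation}
This is the average of the causal slopes $(Y_{T_1^*}-Y_{T_0^*})/(T_1^*-T_0^*)$ with weights proportional to $|T_1^*-T_0^*|$. De Chaisemartin et al.\ (2022) study a parameter of this form in difference-in-differences designs.

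\begin{theorem}\label{T:id}
Let Assumptions~\ref{A:ind}--\ref{A:thr} hold. Then $\tau=\theta$. If $(T_0,T_1)$ is one-way, it may replace $(T_0^*,T_1^*)$ in (\ref{E:theta}). If $g(\cdot,\eps)$ is locally absolutely continuous and the integral below converges absolutely, then
\begin{equation}\label{E:deriv}
\tau=\frac1W\,\E\int\partial_tg(t,\eps)\,|D_\eps(t)|\,dt.
\end{equation}
\end{theorem}

The two cases of the DR result therefore identify a single parameter. If $D\ge0$, then $T_1^*\ge T_0^*$ and $\theta=\tau^{Wald}$. If $(T_0,T_1)$ is one-way, Lemma~\ref{L:oneway} also separates the two directions of response. For instance, $\Delta[1\{s(T)=1\}Y]=\E[1\{T_1>T_0\}(Y_{T_1}-Y_{T_0})]$.

Assumption~\ref{A:thr} is not quite necessary, because $\tau$ ignores observations with $s(T)=0$. For $t<t'$, write $t\sim t'$ if $|D|$ is bounded away from zero on $[t,t')$. This defines an equivalence relation whose classes are intervals. A \emph{block} is a class with more than one point. For continuous $D$, the blocks are the connected components of $\{D\ne0\}$. By Lemma~\ref{L:block} below, $s$ has a constant value $s_I\in\{-1,1\}$ on each block $I$.

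\begin{Assumption}[Block monotonicity]\label{A:block}
For every block $I$ and every $t\in I$,
\[
s_I\{\Pr(T_0\in I,T_0\le t\,|\,\eps)-\Pr(T_1\in I,T_1\le t\,|\,\eps)\}\ge0\quad\text{almost surely}.
\]
\end{Assumption}

\begin{lemma}\label{L:block}
Let Assumptions~\ref{A:ind}--\ref{A:atom} hold, and let $I^-$ be the set of points to the left of a block $I$.
\begin{enumerate}
\item[(i)] The blocks form a countable partition of $\{s\ne0\}$, $s$ is constant on each, and $\mu(I^-)=\mu(I)=0$.
\item[(ii)] Assumption~\ref{A:block} implies $\mu_\eps(I)=0$ almost surely.
\item[(iii)] Assumption~\ref{A:thr} implies Assumption~\ref{A:block}. They are equivalent if $\Pr(s(T)=0)=0$.
\end{enumerate}
\end{lemma}

In particular, the two assumptions coincide for continuous distribution functions that meet at only countably many points of their supports.

\begin{theorem}\label{T:iff}
Fix a first stage and let Assumptions~\ref{A:ind}--\ref{A:atom} hold. The following are equivalent.
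\begin{enumerate}
\item[(a)] Assumption~\ref{A:block} holds.
\item[(b)] There are random variables $T_0',T_1',\omega$, not depending on $g$, such that $(T_z',\eps)$ has the law of $(T_z,\eps)$, $\omega\ge0$, $\E[\omega]=1$, $\omega=0$ on $\{T_0'=T_1'\}$, and
\[
\tau=\E\left[\omega\,\frac{Y_{T_1'}-Y_{T_0'}}{T_1'-T_0'}\right]
\]
for every $g$ with $Y_{T_0}$ and $Y_{T_1}$ integrable (where $0/0:=0$).
\item[(c)] $\tau\ge0$ for every bounded $g$ that is nondecreasing in $t$.
\end{enumerate}
\end{theorem}

The proof that (c) implies (a) uses only step functions that are bounded pointwise limits of smooth, strictly increasing functions. So if (a) fails, $\tau$ is negative for some smooth $g$ under which every unit strictly benefits from treatment. The next result shows that a different estimand cannot repair this.

\begin{theorem}\label{T:max}
Let Assumptions~\ref{A:ind}--\ref{A:atom} hold and Assumption~\ref{A:block} fail. Then two structures satisfying Assumption~\ref{A:ind} generate the same law of $(Y,T,Z)$, with $Y$ binary, and have the following properties.
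\begin{enumerate}
\item[(i)] The first has the given first stage, with an independent uniform variable appended to $\eps$. All its response functions are nondecreasing.
\item[(ii)] The second has one-way potential treatments. All its response functions are nonincreasing, and a positive share of units have a strictly negative slope between their two potential treatments.
\end{enumerate}
\end{theorem}

Consider any function of the observed law that is negative in all structures of type (ii), as $\tau$ is. By Theorem~\ref{T:max}, at every first stage that violates block monotonicity, this function is negative for some outcome equation with no negative effects. When $D\ge0$, the structure in (ii) satisfies ordinary monotonicity. The appended variable is pure outcome noise and does not change $\mu_\eps$.

\section{Identification with Covariates}\label{S:cov}

Now let $Y=g(T,X,\eps)$ for a covariate vector $X$, and let $p(X):=\Pr(Z=1|X)$. Define $D(t|x)$, $s(t,x)$, $N(x)$, $W(x)$ and $\tau(x)$ as above, conditional on $X=x$.

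\medskip
\noindent\textbf{Assumption C} (Conditional IV)\textbf{.} \emph{Assumptions~\ref{A:ind} and~\ref{A:atom} hold given $X=x$ for almost every $x$. The variables $T_z$ and $g(T_z,X,\eps)$ are integrable, and $\E[W(X)]>0$.}
\medskip

With $\kappa:=Z/p(X)-(1-Z)/(1-p(X))$, put
\[
\pi:=\frac{\E[N(X)]}{\E[W(X)]}=\frac{\E[\kappa\,s(T,X)Y]}{\E[\kappa\,s(T,X)T]}.
\]
By Lemma~\ref{L:DR}, this is the estimand $\pi^{DR}$ of Dong and Lee when the conditional treatment distributions are continuous.

\begin{proposition}\label{P:cov}
Let Assumption C hold. Then $\pi\ge0$ for every bounded $g$ that is nondecreasing in $t$ if and only if Assumption~\ref{A:block} holds given $X=x$ for almost every $x$. In that case $\pi=\E[W(X)\tau(X)]/\E[W(X)]$ is a convex average of causal slopes, where $\tau(x):=0$ if $W(x)=0$.
\end{proposition}

The blocks and their directions may vary freely with $x$.

\section{Estimation and Inference}\label{S:est}

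We work in the basic setup under Assumption~\ref{A:thr}, and return to covariates at the end. We observe independent random samples of sizes $n_0$ and $n_1$ from the two arms. Let $n:=\min\{n_0,n_1\}$.

\begin{Assumption}[Bounded effects]\label{A:bdd}
$T_z\in[0,1]$, $|g|\le1$, and $|g(t,e)-g(t',e)|\le L|t-t'|$ for a known $L>0$.
\end{Assumption}

Assumption~\ref{A:bdd} does not restrict selection, so the regressions $m_z$ need not be smooth. Say that $D$ has at most $K$ crossings if $[0,1]$ can be split into at most $K+1$ intervals, inside each of which $D\ge0$ or $D\le0$. Let $\mathcal M(K,w)$ be the set of structures that satisfy Assumptions~\ref{A:ind}--\ref{A:thr} and~\ref{A:bdd}, have $W\ge w$, and have at most $K$ crossings. The value $K=\infty$ means no restriction.

\subsection{Estimation}

Let $\hat D$ and $\hat\Delta$ be the sample analogues of $D$ and $\Delta$. Let $\mathcal A$ be the set of functions $a:[0,1]\to\{-1,1\}$ that are constant on each of finitely many nondegenerate intervals partitioning $[0,1]$. Let $k(a)$ be the number of sign switches of $a$.

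\begin{itemize}
\item[Step 1.] With $\lambda=n^{-1/2}$, choose $\hat s\in\mathcal A$ to maximize $\int_0^1a\hat D\,dt-\lambda k(a)$. At a switch point $c$, set $\hat s(c)=\hat s(c-)$ if $|\hat D(c)|\le|\hat D(c-)|$, and $\hat s(c)=\hat s(c+)$ otherwise. Put $\hat k:=k(\hat s)$.

\item[Step 2.] Put $\hat N:=\hat\Delta[\hat s(T)Y]$ and $\hat W:=\int_0^1\hat s\hat D\,dt\ge0$. Let $\hat\tau$ be $\hat N/\hat W$ truncated to $[-L,L]$, with $\hat\tau=0$ if $\hat W=0$.

\item[Step 3.] Put $\hat b:=\int_0^1|\hat D|\,dt-\hat W$ and $\zeta_\alpha:=2\{4+\sqrt{2\log(4/\alpha)}\}/\sqrt n$. Let
\[
CI:=\big\{v\in[-L,L]:\ |\hat N-v\hat W|\le2L\hat b+(5L+6\hat k+1)\zeta_\alpha\big\}.
\]
\end{itemize}

Step 1 is a penalized segmentation, as in change-point estimation. Its switches can be placed at observed treatments, so it can be solved by dynamic programming on the sorted sample. Step 3 inverts a test as in Anderson and Rubin (1949) and allows for worst-case bias as in Armstrong and Koles\'ar (2021). No outcome regression or density is estimated.

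\subsection{Finite-Sample and Asymptotic Theory}

Define
\[
r_n(K,w):=\min\left\{1,\ \frac{K+1}{w\,n^{1/2}},\ \frac1{w\,n^{1/4}}\right\}.
\]

\begin{theorem}\label{T:upper}
Let $\alpha\in(0,1)$. There is a constant $C$, depending only on $L$ and $\alpha$, such that for all $n_0,n_1,K,w$ and every structure in $\mathcal M(K,w)$,
\[
\Pr(\tau\in CI)\ge1-\alpha\qquad\text{and}\qquad \E|\hat\tau-\tau|+\E[\operatorname{length}(CI)]\le C\,r_n(K,w).
\]
\end{theorem}

The procedure uses neither $K$ nor $w$. It needs no margin condition, and $F_0$ and $F_1$ may coincide on intervals.

\begin{theorem}\label{T:lower}
There is a constant $c_L>0$, depending only on $L$, such that for all $n_0,n_1,K$, all $w\in(0,1/64]$ and every estimator $\check\tau$,
\[
\sup_{\mathcal M(K,w)}\E|\check\tau-\tau|\ge c_L\,r_n(K,w).
\]
Every interval with coverage at least $3/4$ on $\mathcal M(K,w)$ has worst-case expected length at least $c_Lr_n(K,w)$. Both statements remain true on the subclass with rank invariance and treatment densities between $1/4$ and $2$.
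\end{theorem}

So $r_n(K,w)$ is the minimax rate. Each crossing must be located, and in the worst case the location errors add up. With a bounded number of crossings, uniformly consistent estimation is possible exactly when $wn^{1/2}\to\infty$. With unrestricted crossings it is possible exactly when $wn^{1/4}\to\infty$. This does not contradict the limit theorem of Dong and Lee, which concerns a fixed distribution under their functional forms.

At a fixed distribution with regular crossings, $\hat\tau$ is also asymptotically normal. Let $G(t):=-\Delta[Y1\{T\le t\}]$.

\begin{proposition}\label{P:clt}
Let Assumptions~\ref{A:ind}--\ref{A:thr} and~\ref{A:bdd} hold, with $F_0,F_1$ continuous and $|\tau|<L$. Suppose the zeros of $D$ in $(0,1)$ are $c_1,\dots,c_K$, with $K<\infty$, and that $D$ and $G$ are differentiable there with $D'(c_j)\ne0$. Put
\[
\chi:=s(T)Y-\sum_{j=1}^K\{s(c_j-)-s(c_j+)\}\frac{G'(c_j)}{D'(c_j)}1\{T\le c_j\}-\tau\int_0^Ts(t)\,dt
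\]
and suppose $\sigma_z^2:=\operatorname{Var}(\chi|Z=z)>0$ for $z=0,1$. Then, as $n\to\infty$,
\[
W(\hat\tau-\tau)\big/\sqrt{\sigma_0^2/n_0+\sigma_1^2/n_1}\ \overset{d}{\longrightarrow}\ \mathcal N(0,1).
\]
\end{proposition}

With covariates and a known assignment rule, any estimator of the first stage can be used in Step 1.

\begin{proposition}\label{P:covest}
Let Assumption C hold, with $p(X)$ known and in $[\underline p,1-\underline p]$ for some $\underline p>0$. Given almost every $x$, let Assumptions~\ref{A:thr} and~\ref{A:bdd} hold with at most $K\le\infty$ crossings. Suppose an independent sample provides $\hat D(t|x)$, measurable in $x$ and a right-continuous step function of $t$ on a finite grid, with
\[
\E\sup_t|\hat D(t|X)-D(t|X)|^2\le\lambda^2,\qquad 0<\lambda\le1.
\]
Obtain $\hat s(\cdot,x)$ from Step 1 with penalty $\lambda$. Let $\hat N$ and $\hat W$ be the means of $\kappa\hat s(T,X)Y$ and $\kappa\hat s(T,X)T$ in a random sample of size $n$. Then
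\[
\E|\hat N-\E N(X)|+\E|\hat W-\E W(X)|\le C\big[\min\{(K+1)\lambda,\sqrt\lambda\}+n^{-1/2}\big],
\]
where $C$ depends only on $L$ and $\underline p$.
\end{proposition}

\section{Extensions to a Multi-valued IV and to Bunching}\label{S:ext}

Let $Z$ take finitely many values $z_j$ with probabilities $p_j>0$. Let $N_{jl}$ and $W_{jl}$ be the quantities $N$ and $W$ for the pair $(z_j,z_l)$.

\begin{proposition}\label{P:multi}
Suppose $Z\perp(T_{z_j},\eps)$ for all $j$, each pair satisfies Assumptions~\ref{A:ind}, \ref{A:atom} and~\ref{A:block}, and some $W_{jl}>0$. Then
\[
\frac{\sum_{j<l}p_jp_lW_{jl}N_{jl}}{\sum_{j<l}p_jp_lW_{jl}^2}
\]
is a convex average of causal slopes. If every pair satisfies monotonicity in one direction or the other, it equals the 2SLS estimand $\operatorname{Cov}(Y,\E[T|Z])/\operatorname{Cov}(T,\E[T|Z])$.
\end{proposition}

The aggregate of Dong and Lee weights pairs by changes in the mean treatment. The one above remains defined when all the means are equal.

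We now return to a binary IV and drop Assumption~\ref{A:atom}. It fails, for example, when a default option draws units to one value from both sides. Let $\mathcal R:=\{c:D(c-)D(c)<0\}$. This set is countable, and $s=0$ on it. For $c\in\mathcal R$ put $\alpha_c:=|D(c-)|$, $\beta_c:=|D(c)|$ and
\[
\nu_c(B):=\sgn(D(c-))\,\Delta[1\{Y\in B,T=c\}].
\]

\begin{theorem}\label{T:atoms}
Let Assumptions~\ref{A:ind}, \ref{A:fs} and~\ref{A:thr} hold. Each $\nu_c$ is a positive measure of mass $\alpha_c+\beta_c$. Let $Q_c$ be its quantile function on $(0,\alpha_c+\beta_c)$. The identified set for $W\theta$ is the closed interval with endpoints
\[
N+\sum_{c\in\mathcal R}\Big(\int_0^{\alpha_c}Q_c-\int_{\alpha_c}^{\alpha_c+\beta_c}Q_c\Big)
\quad\text{and}\quad
N+\sum_{c\in\mathcal R}\Big(\int_{\beta_c}^{\alpha_c+\beta_c}Q_c-\int_0^{\beta_c}Q_c\Big).
\]
Thus $\theta$ is point identified if and only if each $\nu_c$, $c\in\mathcal R$, is concentrated at one point.
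\end{theorem}

These are trimming bounds of the kind in Horowitz and Manski (1995) and Lee (2009). The data reveal the outcomes of the units that bunch, but not the side from which each one came.

\section{Conclusion}\label{S:con}

Block monotonicity is the exact condition under which the DR estimand is causal, and no other estimand recovers the sign of the effect on a larger class of first stages. Under threshold monotonicity and bounded effects, the optimal rate depends on the number of crossings and ranges from $n^{-1/2}$ to $n^{-1/4}$.

The estimation results use Assumption~\ref{A:thr}, which can be stronger than the exact condition when $\Pr(s(T)=0)>0$. With continuous covariates we prove only an upper bound. The constants in our confidence interval are conservative, and we have not studied its numerical performance.

\appendix
\section{Proofs: Identification}

\paragraph{Proof of Lemma~\ref{L:oneway}:}
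Fix a rational $v$ and let $E:=\{t\le v:D(t)\le0\}$. Choose a countable $E'\subset E$ such that each point of $E$ is at most some point of $E'$. Then
\[
\{T_0^*\in E,\ T_1^*>v\}\subset\bigcup_{t\in E'}\{T_0^*\le t<T_1^*\},
\]
and each event on the right has probability $\max\{D(t),0\}=0$. The union over $v$ shows that $D(T_0^*)>0$ almost surely on $\{T_0^*<T_1^*\}$.

Taking left limits gives $\Pr(T_0^*<t\le T_1^*)=\max\{D(t-),0\}$. The same argument, applied to $\{t>v:D(t-)\le0\}$ with a countable subset approaching from below every point of that set, gives $D(T_1^*-)>0$. The second implication follows by exchanging the arms. Under Assumption~\ref{A:atom}, $s(t)$ is the sign of whichever of $D(t-)$ and $D(t)$ is nonzero. \qed

\paragraph{Proof of Lemma~\ref{L:DR}:}
Apply Lemma~\ref{L:oneway} to $(q_0(U),q_1(U))$. This gives $\Delta[s(T)T]=\E|q_1(U)-q_0(U)|=W$. If $F_0,F_1$ are continuous and $q_0(u)=q_1(u)=t$, then $F_0(t)=F_1(t)=u$ and $s(t)=0$. So $s(q_z(u))=\sgn\{q_1(u)-q_0(u)\}$ for almost every $u$ and both $z$. Since $\E[s(T)Y|Z=z]=\int_0^1s(q_z(u))m_z(q_z(u))\,du$, the numerator of $\tau^{DR}$ is $N$. \qed

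\paragraph{Proof of Theorem~\ref{T:id}:}
The pair $(T_z^*,\eps)$ has the law of $(T_z,\eps)$. Given $\eps$, the probabilities of $\{T_0^*\le t<T_1^*\}$ and $\{T_1^*\le t<T_0^*\}$ are the positive and negative parts of $D_\eps(t)$. By Assumption~\ref{A:thr}, $(T_0^*,T_1^*)$ is one-way, and integrating over $t$ gives $\E|T_1^*-T_0^*|=W$. By Assumption~\ref{A:ind},
\begin{equation}\label{E:N}
N=\E[s(T_1^*)Y_{T_1^*}-s(T_0^*)Y_{T_0^*}].
\end{equation}
So far Assumption~\ref{A:atom} has not been used. The integrand vanishes if $T_0^*=T_1^*$. Otherwise it equals $\sgn(T_1^*-T_0^*)(Y_{T_1^*}-Y_{T_0^*})$ by Lemma~\ref{L:oneway}. Hence $\tau=\theta$. The same argument applies to $(T_0,T_1)$ if that pair is one-way. Finally, the last expression is the integral of $\partial_tg(t,\eps)$ from $\min_zT_z^*$ to $\max_zT_z^*$. Fubini's theorem gives (\ref{E:deriv}). \qed

\paragraph{Proof of Lemma~\ref{L:block}:}
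(i) Blocks are disjoint nondegenerate intervals, so there are countably many. A point $t$ lies in a block exactly when $D(t)\ne0$ or $D(t-)\ne0$, that is, when $s(t)\ne0$. Let $t<t'$ and $t\sim t'$. Then $D$ has one sign on $[t,t')$, since a first change of sign would be a jump violating Assumption~\ref{A:atom}. Hence $s(t)=\sgn D(t)=\sgn D(t'-)=s(t')$.

Let $a:=\inf I$ be finite. By maximality of $I$, $D(a-)=0$ if $a\in I$, and $D(a)=0$ if $a\notin I$. In both cases $\mu(I^-)=0$, which is trivial if $a=-\infty$. The same reasoning at $\sup I$ gives $\mu(I^-\cup I)=0$.

(ii) Take $t=\max I$, or let $t\uparrow\sup I$, in Assumption~\ref{A:block}. This gives $s_I\mu_\eps(I)\ge0$, and the mean of this variable is zero by (i).

(iii) Under Assumption~\ref{A:thr},
\begin{equation}\label{E:half}
\E|\mu_\eps(H)|=|\mu(H)|\quad\text{for }H=(-\infty,c]\text{ and }H=(-\infty,c),
\end{equation}
the second case by dominated convergence. So $\mu_\eps(I^-)=0$, and $\mu_\eps(I\cap(-\infty,t])=D_\eps(t)$ for $t\in I$. This variable vanishes if $D(t)=0$, and otherwise has weakly the sign $\sgn D(t)=s_I$. Conversely, if $\Pr(s(T)=0)=0$, then $D_\eps(t)=\sum_I\mu_\eps(I\cap(-\infty,t])$. Under Assumption~\ref{A:block}, (ii) shows that only the block containing $t$ contributes, and its term has one sign. \qed

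\paragraph{Proof of Theorem~\ref{T:iff}:}
(a)$\Rightarrow$(b). Let $J(t)$ label the block containing $t$, with one extra label for $\{s=0\}$. By Lemma~\ref{L:block}(ii), $(\eps,J(T_0))$ and $(\eps,J(T_1))$ have the same law. Draw $(\eps,J)$ from it, together with an independent uniform $V$. Let $T_z'$ be the $V$ quantile of $T_z$ given $\eps$ and $J(T_z)=J$. Then $(T_z',\eps)$ has the law of $(T_z,\eps)$, and $s(T_0')=s(T_1')=:S$ almost surely.

By right continuity, the inequalities in Assumption~\ref{A:block} hold for all $I$ and $t$ outside a single null set. They order the two conditional distributions, so $\omega:=S(T_1'-T_0')/W\ge0$. Lemma~\ref{L:DR} gives $\E[\omega]=1$, and $N=\E[S(Y_{T_1'}-Y_{T_0'})]$ gives the formula.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Put $\Lambda_\eps(v):=\int_{(-\infty,v]}s\,d\mu_\eps$. For a measurable set $A$, the function $g(t,e)=-1\{e\in A\}1\{t\le v\}$ is nondecreasing in $t$ and has $N=\E[1\{\eps\in A\}\Lambda_\eps(v)]$. Hence, almost surely, $\Lambda_\eps(v)\ge0$ for all rational $v$, and then for all $v$. In particular $\int_{I^-}s\,d\mu_\eps\ge0$ for each block $I$. Its mean is $\sum_{I'\subset I^-}s_{I'}\mu(I')=0$, so it vanishes almost surely. For $t\in I$ we conclude that $s_I\mu_\eps(I\cap(-\infty,t])=\Lambda_\eps(t)\ge0$. \qed

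\paragraph{Proof of Theorem~\ref{T:max}:}
Exchange the arms if necessary, so that Assumption~\ref{A:block} fails at a point $t_2$ of a block $I$ with $s_I=1$. Let $A:=\{e:\mu_e(I\cap(-\infty,t_2])\ge0\}$ and $\mu_A(B):=\E[1\{\eps\in A\}\mu_\eps(B)]$. Since $\Pr(\eps\notin A)>0$,
\[
\mu_A(I\cap(-\infty,t_2])>\mu(I\cap(-\infty,t_2])=D(t_2)\ge0.
\]
Take $t_1=\min I$ if it exists, and otherwise take $t_1\in I$ below $t_2$ and sufficiently far to the left. Then $r:=\mu_A([t_1,t_2])-D(t_2)\in(0,1]$. Since $I$ is a block, there is $d\in(0,1]$ with $D\ge d$ on $\{t_1\}\cup[t_1,t_2)$. Put $\eta:=d/6$.

\emph{First structure.} With $\xi$ an independent uniform variable, let
\[
Y_t:=1\{\xi\le\tfrac12+\eta g_0(t,\eps)\},\qquad g_0(t,e):=1\{t>t_2\}+1\{t_1\le t\le t_2,\ e\in A\}.
\]
This is nondecreasing in $t$. Let $P_z^y:=\Pr(Y=y,T\in\cdot\,|Z=z)$. Then
\[
(P_0^1-P_1^1)((-\infty,t])=\tfrac12D(t)+\eta R(t),\qquad
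R(t)=\begin{cases}0,&t<t_1,\\ \mu_A([t_1,t]),&t_1\le t<t_2,\\ D(t)+r,&t\ge t_2.\end{cases}
\]
In particular, the mass of $P_0^1$ exceeds that of $P_1^1$ by $\eta r$.

\emph{Second structure.} Let $M_z$ be the image under $q_z$ of Lebesgue measure on $(F_1(t_1),F_0(t_1))$, multiplied by $\eta r/D(t_1)\le1/6$. Each $M_z$ has mass $\eta r$ and is at most $1/6$ times the law of $T_z$. Moreover, $M_0$ is carried by $(-\infty,t_1]$ and $M_1$ by $(t_1,\infty)$. Define three types by their response functions and the sub-distributions of their potential treatments:
\[
\begin{array}{c|c|c|c}
\text{type}&Y_t&T_0&T_1\\\hline
0&0&P_0^0&P_1^0-M_1\\
1&1&P_0^1-M_0&P_1^1\\
2&1\{t\le t_1\}&M_0&M_1
\end{array}
\]
All entries are positive measures, because $P_z^y$ is at least $1/3$ times the law of $T_z$. The two masses in each row agree. Within each type, couple $T_0$ and $T_1$ by their quantiles, and draw $Z$ independently. This structure reproduces every $P_z^y$. Its responses are nonincreasing, and all units of type 2 have $T_0\le t_1<T_1$ and a negative slope.

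It remains to check that it is one-way. Let $D_j$ be the difference of the two sub-distribution functions in row $j$. We have $0\le D_2\le\max\{D,0\}/6$, since $q_0\le q_1$ on the interval defining $M_z$. The difference $D_1-D/2$ equals $-D_2$ for $t<t_1$, equals $\eta(R-r)$ on $[t_1,t_2)$, and equals $\eta D$ for $t\ge t_2$. On the middle interval, $|\eta(R-r)|\le2\eta\le D/3$. Hence $|D_1-D/2|\le|D|/3$ everywhere, and $D_0=D-D_1-D_2$ satisfies $|D_0-D/2|\le|D|/2$. So each $D_j(t)$ lies between $0$ and $D(t)$, and all three types cross $t$ in the same direction. \qed

\paragraph{Proof of Proposition~\ref{P:cov}:}
For sufficiency, apply Theorem~\ref{T:iff} at each $x$ with $W(x)>0$. If $W(x)=0$, then $s(\cdot,x)=0$ and $N(x)=0$. For necessity, use $g=-1\{(x,e)\in A\}1\{t\le v\}$ with $v$ rational. This gives $\Lambda_{X,\eps}(v)\ge0$ almost surely, where $\Lambda$ is now defined conditionally on $(X,\eps)$ using $s(\cdot,X)$. The rest of the proof of (c)$\Rightarrow$(a) applies at almost every $x$. \qed

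\paragraph{Proof of Proposition~\ref{P:multi}:}
The ratio averages the pairwise estimands $N_{jl}/W_{jl}$ with weights proportional to $p_jp_lW_{jl}^2$, so Theorem~\ref{T:iff} gives the first claim. Let $y_j$ and $t_j$ be the means of $Y$ and $T$ given $Z=z_j$. Under monotonicity, Theorem~\ref{T:id} gives $W_{jl}N_{jl}=(t_l-t_j)(y_l-y_j)$ and $W_{jl}^2=(t_l-t_j)^2$. The two sums are then the stated covariances. \qed

\paragraph{Proof of Theorem~\ref{T:atoms}:}
Use the one-way pair from the proof of Theorem~\ref{T:id}. Call a unit a mover if $T_0^*\ne T_1^*$, and call these two values its endpoints. By Lemma~\ref{L:oneway}, $s$ equals the direction of the move at every endpoint outside $\mathcal R$. By (\ref{E:N}), $W\theta-N$ is therefore the contribution to the numerator of (\ref{E:theta}) of the endpoints in $\mathcal R$.

Suppose $D(c-)>0>D(c)$. By Lemma~\ref{L:oneway} no mover has $T_0^*=c$. No mover passes over $c$, since $\Pr(T_0^*\le c<T_1^*)=\Pr(T_1^*<c\le T_0^*)=0$. So movers of mass $\alpha_c$ arrive at $c$ from below, movers of mass $\beta_c$ arrive from above, and $\nu_c$ is the sub-distribution of $Y_c$ among them. If $D(c-)<0<D(c)$, the same holds for movers that leave $c$ downward and upward.

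In both cases $\nu_c=\nu_c'+\nu_c''$, where $\nu_c'$ has mass $\alpha_c$ and belongs to the movers whose other endpoint is below $c$. Thus
\[
W\theta=N+\sum_{c\in\mathcal R}\Big(\int y\,d\nu_c'-\int y\,d\nu_c''\Big),
\]
and the sum converges absolutely by integrability. Each term is smallest when $\nu_c'$ is the lowest part of $\nu_c$, and largest when it is the highest part. This gives the bounds, which coincide exactly when every $Q_c$ is constant.

For sharpness, take any decompositions of the $\nu_c$ with these masses. Keep $(T_0^*,T_1^*)$. At each mover's endpoint $c\in\mathcal R$, redraw the outcome from the normalized $\nu_c'$ or $\nu_c''$, according to the side of its other endpoint. Keep all other outcomes. The law of $(Y,T)$ in each arm is unchanged. Let the new $\eps$ list the two treatments and the two outcomes, and let $g$ interpolate linearly between them and be constant elsewhere. Assumption~\ref{A:thr} holds because the pair is one-way. Convex combinations of the two extreme decompositions give every point of the interval. \qed

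\section{Proofs: Estimation and Inference}

For $a\in\mathcal A$ put $b(a):=\int_0^1(|D|-aD)\,dt$, and let $\rho(\lambda):=\inf_{a}\{b(a)+\lambda(k(a)+1)\}$. The next lemma is deterministic.

\begin{lemma}\label{L:est}
Let Assumptions~\ref{A:ind}, \ref{A:atom}, \ref{A:thr} and~\ref{A:bdd} hold, with at most $K$ crossings. Let $\hat D$ be a right-continuous step function with $\sup|\hat D-D|\le\zeta$. Run Step 1 with penalty $\lambda\in(0,1]$, and put $\hat b:=\int_0^1(|\hat D|-\hat s\hat D)\,dt$. Then, with $\hat s$ held fixed in $\Delta$,
\begin{enumerate}
\item[(i)] $|\Delta[\hat s(T)Y]-N|\le Lb(\hat s)+4\hat k\zeta$;
\item[(ii)] $b(\hat s)\le\hat b+2\zeta$ and $\hat b+\lambda(\hat k+1)\le\rho(\lambda)+2\zeta$;
\item[(iii)] $\lambda\le\rho(\lambda)\le\min\{(K+1)\lambda,5\sqrt\lambda\}$.
\end{enumerate}
\end{lemma}

\paragraph{Proof of Lemma~\ref{L:est}:}
(i) Moving a switch point $c$ slightly cannot raise the objective, so $\hat D(c-)\hat D(c)\le0$. If both factors exceeded $\zeta$ in absolute value, then $D(c-)D(c)<0$, contrary to Assumption~\ref{A:atom}. The rule for $\hat s(c)$ therefore gives
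\begin{equation}\label{E:rep}
\hat s=\hat s(1)+\sum_{j=1}^{\hat k}e_j1_{H_j},\qquad e_j=\pm2,\qquad|\mu(H_j)|\le2\zeta,
\end{equation}
where $H_j$ is $(-\infty,\hat c_j]$ or $(-\infty,\hat c_j)$ and $\hat c_j$ is the $j$th switch point.

The function $\hat s(t)g(t,\eps)-\sum_je_jg(\hat c_j,\eps)1_{H_j}(t)$ is Lipschitz in $t$, with derivative $\hat s\,\partial_tg$. Integration by parts gives
\[
\Delta[\hat s(T)Y]=\E\int_0^1\hat s\,\partial_tg\,D_\eps\,dt-\sum_je_j\E[g(\hat c_j,\eps)\mu_\eps(H_j)].
\]
By (\ref{E:half}), the sum is at most $4\hat k\zeta$ in absolute value. By (\ref{E:deriv}), $N=\E\int\sgn(D)\,\partial_tg\,D_\eps\,dt$; this is trivial if $W=0$. So the first term differs from $N$ by at most $L\int|\hat s-\sgn D|\,|D|\,dt=Lb(\hat s)$.

(ii) Replacing $D$ by $\hat D$ changes $b(a)$ by at most $2\zeta$, and $\hat s$ minimizes $\int(|\hat D|-a\hat D)\,dt+\lambda k(a)$.

(iii) Only the bound $5\sqrt\lambda$ needs proof. Split $[0,1]$ into $m$ equal cells, and on each choose the constant $a=\pm1$ so that $a\int D\,dt\ge0$. On each cell, $|D|-aD$ is at most twice the oscillation of $D$ there. The total variation of $D$ is at most $2$, so $b(a)\le4/m$. Also $k(a)+1\le m$. Take $m=\lceil2/\sqrt\lambda\rceil$. \qed

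\paragraph{Proof of Theorem~\ref{T:upper}:}
Let $\hat G$ be the sample analogue of $G$, and let $\zeta$ be the larger of $\sup|\hat D-D|$ and $\sup|\hat G-G|$. In arm $z$, let $S$ be the supremum over $t$ of the absolute error in the sample mean of $Y1\{T\le t\}$, or of $1\{T\le t\}$. Symmetrization (van der Vaart and Wellner, 1996, Lemma 2.3.1) and Doob's $L^2$ inequality along the sorted sample give $(\E S^2)^{1/2}\le4/\sqrt{n_z}$. One observation changes $S$ by at most $2/n_z$. So the bounded differences inequality gives $\Pr(S>(4+x)/\sqrt{n_z})\le e^{-x^2/2}$. There are four such suprema, and hence
\[
(\E\zeta^2)^{1/2}\le16\lambda,\qquad\Pr(\zeta>\zeta_\alpha)\le\alpha,\qquad\text{where }\lambda=n^{-1/2}.
\]

By (\ref{E:rep}), $|\hat N-\Delta[\hat s(T)Y]|\le(2\hat k+1)\zeta$. Lemma~\ref{L:est} then gives
\[
|\hat N-N|\le L(\hat b+2\zeta)+(6\hat k+1)\zeta,\qquad|\hat W-W|\le b(\hat s)+\zeta\le\hat b+3\zeta.
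\]
Since $|\tau|\le L$ by Theorem~\ref{T:id},
\begin{equation}\label{E:AR}
|\hat N-\tau\hat W|\le2L\hat b+(5L+6\hat k+1)\zeta.
\end{equation}
This proves coverage. Because $\hat\tau$, $\tau$ and $CI$ lie in $[-L,L]$,
\begin{align*}
W|\hat\tau-\tau|&\le|\hat N-\tau\hat W|+2L|\hat W-W|,\\
W\operatorname{length}(CI)&\le4L\hat b+2(5L+6\hat k+1)\zeta_\alpha+2L|\hat W-W|.
\end{align*}
Write $\rho=\rho(\lambda)\ge\lambda$. By Lemma~\ref{L:est}(ii), $\hat b$ and $\lambda(\hat k+1)$ have means at most $33\rho$, and
\[
\E[(\hat k+1)\zeta]\le\E[(\rho+2\zeta)\zeta]/\lambda\le528\rho.
\]
With (\ref{E:AR}), both right-hand sides above have mean at most $C\rho$. Now use Lemma~\ref{L:est}(iii), $W\ge w$, and the trivial bound $2L$. \qed

\paragraph{Proof of Theorem~\ref{T:lower}:}
We use Le Cam's two-point method (Tsybakov, 2009, Chapter 2). By symmetry assume $n_1=n$. Let $m$ be the largest odd integer not exceeding $\min\{K+1,n^{1/4}\}$; it is at least a third of this minimum. Put
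\[
\ell:=\min\{L,1\},\quad h:=\frac1{2m},\quad\vartheta:=\min\{\tfrac12,wm\},\quad\delta:=\frac\ell{256}\min\Big\{\frac1{\sqrt n},\frac wm\Big\}.
\]
Then
\begin{equation}\label{E:delta}
\frac{32\delta}{\vartheta h^2}=\max\Big\{256\delta m^2,\frac{128\delta m}w\Big\}\le\ell,\qquad\text{so}\qquad\delta\le\frac{\vartheta h}{64}.
\end{equation}

\emph{First stages.} Split $[1/4,3/4]$ into $m$ cells of length $h$, and give the $j$th cell the sign $\sigma=(-1)^{j-1}$. On a cell, let $D(t)$ be $\sigma\vartheta$ times the distance from $t$ to the nearer endpoint. On $[0,1/4]$ and $[3/4,1]$, let it be $32w$ times the distance to the nearer endpoint. Put
\[
\phi(t):=\min\{8t,1,8(1-t)\},\qquad\tilde D:=D+\delta\phi.
\]
Both structures have $F_0(t)=t$. The first has $F_1=F_0-D$ and the second has $\tilde F_1=F_0-\tilde D$. The density of $F_1$ lies in $[1/2,3/2]$, and that of $\tilde F_1$ in $[1/4,2]$. Both $D$ and $\tilde D$ have at most $m-1\le K$ crossings. The outer intervals contribute $w$ to $\int|D|$, and the cells contribute $\vartheta/(16m)\le w/16$. So both strengths $W$ and $\tilde W$ lie in $[w,2w]$. In both structures, let $\eps=U$ be uniform, $T_0=U$, and $T_1$ the $U$ quantile of its distribution. Rank invariance holds.

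\emph{Outcomes.} Let $\psi:\mathbb R\to[0,1]$ be continuous, with $\psi(0)=0$, slope $2\sigma/h$ on the middle half of each cell, and slope zero elsewhere. In the first structure put $Y_t=\psi(U)$, so that $\tau=0$. In the second put $Y_{T_0}=\psi(U)$ and $Y_{T_1}=\psi(U+\delta)$, interpolate linearly between $T_0$ and $T_1$, and extend by constants.

We check that the second definition is admissible. If $\psi$ is constant on $[U,U+\delta]$, the response is constant. Otherwise $U\in[a+h/4-\delta,a+3h/4]$ for some cell $[a,a+h]$ with sign $\sigma$. By (\ref{E:delta}),
\[
\sigma\tilde D(U)\ge\vartheta(h/4-\delta)-\delta\ge\vartheta h/8.
\]
Since $\tilde F_1(T_1)-\tilde F_1(U)=\tilde D(U)$ and the density is at most $2$, we get $\sigma(T_1-T_0)\ge\vartheta h/16$. Also $0\le\sigma\{\psi(U+\delta)-\psi(U)\}\le2\delta/h$. By (\ref{E:delta}), the slope lies in $[0,L]$. Thus both structures belong to $\mathcal M(K,w)$. By Theorem~\ref{T:id}, the effect in the second is
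\[
\tilde\tau=\frac{\E|\psi(U+\delta)-\psi(U)|}{\tilde W}=\frac{m\delta}{\tilde W}\ge\frac{m\delta}{2w}\ge\frac{\ell}{1536}\,r_n(K,w).
\]

\emph{Observed laws.} Arm 0 is the same in both structures. We claim that $Y=\psi(F_1(T))$ in arm 1 of both. This is clear for the first. In the second, $F_1(T_1)=U+\delta\phi(T_1)$, which settles the case where $\psi$ is constant on $[U,U+\delta]$. In the other case, $U\in[1/4,3/4]$ and $|T_1-U|=|\tilde D(T_1)|\le4w+\delta\le1/8$, so $\phi(T_1)=1$.

The observed laws therefore differ only in the density of $T$ in arm 1. The $\chi^2$ divergence per observation is at most $2\delta^2\int(\phi')^2=32\delta^2$. So the Kullback--Leibler divergence between the samples is at most $32n\delta^2\le1/2048$. By Pinsker's inequality, their total variation distance is at most $1/64$.

Any estimator then has risk at least $(63/128)\tilde\tau$ under one of the two structures. Under the first, an interval with coverage $3/4$ contains both $0$ and $\tilde\tau$ with probability at least $1/2-1/64$. \qed

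\paragraph{Proof of Proposition~\ref{P:clt}:}
Let $\zeta=O_p(n^{-1/2})$ be as in the proof of Theorem~\ref{T:upper}. Change $s$ at finitely many points so that $s\in\mathcal A$ and $k(s)=K$. Where $\hat s\ne s$, we have $(\hat s-s)\hat D\le2(\zeta-|D|)$. Optimality of $\hat s$ gives
\[
\frac{\hat k-K}{\sqrt n}\le\int_0^1(\hat s-s)\hat D\,dt\le2\zeta\int_0^11\{|D|\le\zeta\}\,dt=o_p(n^{-1/2}).
\]
So $\hat k\le K$ with probability tending to one. By Lemma~\ref{L:est}, $b(\hat s)=o_p(1)$, so $\hat s\to s$ in Lebesgue measure, in probability. It follows that $\hat s$ has exactly the sign pattern of $s$ with probability tending to one, and that $\hat c_j\to_pc_j$. The display then also gives
\[
\hat W-W=(\hat\Delta-\Delta)\Big[\int_0^Ts(t)\,dt\Big]+o_p(n^{-1/2}).
\]

By (\ref{E:rep}), $|D(\hat c_j)|\le2\zeta$, so $\hat c_j-c_j=O_p(n^{-1/2})$. There are no ties almost surely, so $|\hat D(\hat c_j)|\le1/n$. The classes $\{1\{T\le t\}\}$ and $\{Y1\{T\le t\}\}$ are Donsker. Stochastic equicontinuity and differentiability at $c_j$ give
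\[
D(\hat c_j)=-(\hat D-D)(c_j)+o_p(n^{-1/2}),\qquad
\hat G(\hat c_j)=\hat G(c_j)+\frac{G'(c_j)}{D'(c_j)}D(\hat c_j)+o_p(n^{-1/2}).
\]
Substitute these into $\hat N=-s(1)\hat G(1)-\sum_je_j\hat G(\hat c_j)+O_p(1/n)$, where $e_j=s(c_j-)-s(c_j+)$. Since $(\hat D-D)(c)=-(\hat\Delta-\Delta)[1\{T\le c\}]$, we obtain
\[
\hat N-\tau\hat W=(\hat\Delta-\Delta)[\chi]+o_p(n^{-1/2}).
\]
Truncation is inactive with probability tending to one because $|\tau|<L$. The central limit theorem completes the proof. \qed

\paragraph{Proof of Proposition~\ref{P:covest}:}
Place the switches on the grid and break ties by a fixed rule, so that $\hat s$ is measurable. Given the auxiliary sample, $\hat N$ has standard deviation at most $1/(\underline p\sqrt n)$. Put $\zeta(x):=\sup_t|\hat D(t|x)-D(t|x)|$ and $\bar\rho:=\min\{(K+1)\lambda,5\sqrt\lambda\}$. By Lemma~\ref{L:est}, the bias at $x$ is at most
\[
L\{\bar\rho+4\zeta(x)\}+4\zeta(x)\{\bar\rho+2\zeta(x)\}/\lambda.
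\]
Its mean is at most $(5L+12)\bar\rho$. The same argument with $g(t,x,e)=t$ handles $\hat W$, by Lemma~\ref{L:DR}. \qed

\end{document}
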